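\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fan}{\mathcal{S}}
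\newcommand{\hX}{\widehat{X}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Syzygies of Torus Invariant Adjoint Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety with a torus action of complexity one whose rational quotient is a morphism, as is the case whenever $X$ is not rational. We prove an effective form of the positivity criteria of Petersen and S\"u\ss{} \cite{PS} on the level of syzygies: if $L$ is ample and $D$ is nef, then $K_X+mL+D$ has property $N_p$ for all $m\geq \dim X+1+p$. There is no restriction on $p$, on the genus of the quotient curve, or on the degenerate fibers. In particular, Mukai's conjecture holds for $X$ with one copy of $L$ to spare. The bound is optimal for $p=0$ in every dimension, and for every $p$ in dimension two.
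\end{abstract}

\maketitle

\section{Introduction}

On a smooth projective toric variety every ample divisor is very ample. This fails as soon as the torus has one dimension less. For such $T$-varieties of complexity one, Petersen and S\"u\ss{} \cite{PS} characterized semiample, ample and nef divisors by the concavity of a support function and by certain divisors on a curve $Y$. Their criteria do not tell us when a given divisor defines an embedding, or what the equations of the image are. Very ampleness was subsequently studied in \cite{IS}, and Altmann and Ilten \cite{AI} proved that $K_X+mL$ is basepoint free for $L$ ample and $m\geq\dim X+1$. They also showed that no uniform statement holds without the summand $K_X$.

A much finer measure of positivity is property $N_p$. Here $N_0$ means that the divisor embeds $X$ as a projectively normal variety, $N_1$ that in addition the ideal is generated by quadrics, and $N_p$ that the resolution of the ideal is linear for $p$ steps. Mukai's conjecture predicts $N_p$ for $K_X+mL+D$, where $L$ is ample, $D$ is nef and $m\geq\dim X+2+p$. Ein and Lazarsfeld \cite{EL} obtained the bound $\dim X+1+p$ for very ample $L$, and Bangere and Lacini \cite{BL} extended it to basepoint free $L$ and $D=0$. For $L$ merely ample, Caucci and J.~Park \cite{CP} have recently disproved the conjecture in every dimension at least two. The positive results closest to ours are those of Butler \cite{Bu} and E.~Park \cite{Pa1,Pa2} on projective bundles over curves. Even for decomposable bundles they reach Mukai's bound for all $p$ only under a restriction on the genus.

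We prove the bound $\dim X+1+p$ for all ample $L$, all nef $D$ and all $p$ on every smooth projective complexity-one $T$-variety for which $X\dashrightarrow Y$ is a morphism (Theorem~\ref{thm:main}). This includes all non-rational ones. The rational varieties on which the quotient map has points of indeterminacy are not covered.

In Section~2 we fix the notation and single out certain faces of the weight polytope. They correspond to subvarieties $Y\times F\subset X$ on which $L$ has degree one along $Y$.

Section~3 collects results on kernel bundles which need no torus action. These are a nefness statement derived from Clifford's theorem, and a version of the vanishing theorem of \cite{EL} for fibrations with arbitrary singular fibers.

Section~4 contains the proof of the theorem. As in \cite{Bu}, we push the kernel bundle forward to $Y$ and estimate slopes. Done directly, this costs up to two copies of $L$ for each syzygy. We show that an elementary transformation along the subvarieties $Y\times F$ reduces the cost to one copy, and that the part removed by the transformation is governed by Green's vanishing theorem on $Y$.

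In Section~5 we compare the result with those on ruled varieties and discuss its sharpness.

\section{T-Varieties}

We work over $\C$. Line bundles are written additively, $\cF(D)$ stands for $\cF\otimes D$, and pull-backs are often suppressed.

Let $T$ be a torus of dimension $n\geq1$ with character lattice $M$. Let $X=X(\fan)$ be a smooth projective $T$-variety of dimension $n+1$, given by a divisorial fan $\fan$ on a smooth projective curve $Y$ of genus $g$.

\begin{defn}
$X$ is \emph{contraction-free} if the quotient map $\pi:X\dashrightarrow Y$ is a morphism.
\end{defn}

We assume this from now on. It is automatic for $g\geq1$, i.e.\ for non-rational $X$, because $X$ is smooth. Near $P\in Y$ the map $\pi$ is an \'etale base change of the toric morphism to $\mathbb A^1$ given by the cone over the slice $\fan_P$, cf.\ \cite[IV, \S1]{KKMS}. These toric models are smooth. In particular, ample divisors on $X$ are $\pi$-very ample.

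Every divisor is linearly equivalent to an invariant one. For a nef invariant divisor $D=D_h$ with support function $h=(h_P)$, we denote the weight polytope by $\Box_D$ and the dual function by
\[
\Psi_D(u)=h^*(u)=\sum_P\ \min_{x \text{ vertex of }\fan_P}\big(\langle u,x\rangle-h_P(x)\big)\cdot P,\qquad u\in\Box_D .
\]
It is concave. Moreover, $\Box_{D+D'}=\Box_D+\Box_{D'}$ and $\Psi_{D+D'}(u+u')\geq\Psi_D(u)+\Psi_{D'}(u')$.

Each maximal cone of the tailfan gives a section of $\pi$ consisting of fixed points, which we call a \emph{fixed curve}. By \cite[Cor.~3.29]{PS}, an invariant divisor is nef if and only if it is $\pi$-nef and has non-negative degree on all fixed curves. These degrees are the values of $\deg\Psi_D$ at the vertices of $\Box_D$. The descriptions of global sections and of the canonical divisor \cite[Prop.~3.23, Thm.~3.21]{PS} give, for $D$ nef and $A$ ample,
\begin{equation}\label{eq:sections}
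\begin{aligned}
\pi_*\CO(D)&=\bigoplus_{u\in\Box_D\cap M}\CO\big(\lfloor\Psi_D(u)\rfloor\big)\chi^u,\\
\pi_*\CO(K_X+A)&=\bigoplus_{u\in\Box_A^\circ\cap M}\CO\big(K_Y+\lceil\Psi_A(u)\rceil\big)\chi^u .
\end{aligned}
\end{equation}

\begin{notation}
We fix a point $y_0\in Y$ and an ample invariant divisor $L$. We put $\Box=\Box_L$, $\Psi=\Psi_L$ and $\delta=\deg\Psi$. Thus $\delta$ is concave and $\delta\geq1$.
\end{notation}

Let $v$ be a vertex of $\Box$. Denote by $C_v$ its fixed curve and by $v_D$ the corresponding vertex of $\Box_D$. By smoothness, the primitive edge vectors $e_1,\dots,e_n$ of $\Box$ at $v$ form a basis of $M$. For the same reason, the polyhedron of $\fan_P$ whose tail is the normal cone of $v$ has a single vertex $x_P$, which is a lattice point. So
\[
\Lambda_{D,v}(u)=\sum_P\big(\langle u,x_P\rangle-h_P(x_P)\big)\cdot P
\]
is an affine function which is integral on $M$ and additive in $D$. Its linear part $\eta_v$ does not depend on $D$. We have
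\begin{equation}\label{eq:corner}
\Psi_D\leq\Lambda_{D,v},\qquad \Psi_D(v_D)=\Lambda_{D,v}(v_D),\qquad \Psi=\Lambda_{L,v}\ \text{ on }\Delta_v,
\end{equation}
where $\Delta_v=\conv(v,v+e_1,\dots,v+e_n)$. The last equality holds since, in each toric model, the edges of the polyhedron of $L$ have lattice length at least one. If $D_1,\dots,D_n$ are the horizontal invariant prime divisors through $C_v$, numbered dually to the $e_i$, then the divisor of $\chi^{e_i}$ shows that $-D_i|_{C_v}\sim\eta_v(e_i)$.

\begin{notation}
Let $\Omega\subset\Box\cap M$ be the set of the vertices of all simplices $\Delta_v$. For $a\in\Omega$ the divisor $\Psi(a)$ is integral of positive degree. The characters $\chi^a$, $a\in\Omega$, embed the general fiber of $\pi$.
\end{notation}

\begin{defn}
A face $G$ of $\Box$ is a \emph{product face} if $\Psi$ is affine on $G$ and the divisors $\Psi(a)$, $a\in G\cap M$, are integral, of degree one, and linearly equivalent to each other.
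\end{defn}

\begin{lem}\label{lem:faces}
The maximal product faces are pairwise disjoint, and every vertex $v$ with $\delta(v)=1$ lies in one of them. Let $G$ be a maximal product face of codimension $c$, and let $Z_G=D_1\cap\dots\cap D_c$ be the intersection of the horizontal divisors belonging to the facets through $G$.
\begin{enumerate}
\item $Z_G\cong Y\times F$ over $Y$, where $F$ is a smooth projective toric variety.
\item Each $D_i$ has degree at most zero along $Y$, and $L-D_i$ is nef on $F$.
\item If $c\geq1$, then $L-E_G-\pi^*y_0$ is nef on the blow-up of $X$ along $Z_G$, where $E_G$ is the exceptional divisor.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta(v)=1$. A face through $v$ is a product face if and only if $\eta_v(e_i)$ is principal for each of its edges $e_i$ at $v$. Indeed, this condition forces the concave function $\delta\geq1$ to be constant on the face. Then all coefficients of $\Psi$ are affine there, so $\Psi=\Lambda_{L,v}$ on the face. Hence $v$ lies in exactly one maximal product face, which proves the first assertion.

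The variety $Z_G$ is the relative Proj of $\bigoplus_t\bigoplus_{u\in tG\cap M}\CO(\Lambda_{tL,v}(u))\chi^u$ for a vertex $v\in G$. On the lattice parallel to $G$ we can lift $\eta_v$ to a homomorphism into $\C(Y)^*$. This gives (1). The degree of $-D_i$ along $Y$ is $\delta(v+e_i)-1\geq0$.

In each toric model, the polyhedron of $L$ contains the first lattice point on every edge at every vertex. So $\mathcal I_{Z_G}(L)$ is $\pi$-generated. As the conormal bundle of $Z_G$ is $\bigoplus\CO(-D_i)$, this completes (2). It also shows that $L-E_G$ is $\pi$-nef. The degrees of $L-E_G$ on the fixed curves of the blow-up are of the form $\delta(v)$ or $\delta(v+e_i)$, hence at least one. Now (3) follows from the nefness criterion.
\end{proof}

\section{Kernel bundles}

For a globally generated line bundle $B$ on a projective variety, let $\cM_B$ be the kernel of $H^0(B)\otimes\CO\to B$. If $B$ is also ample, then it has property $N_p$ as soon as
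\begin{equation}\label{eq:criterion}
H^1\big(\ext^k\cM_B(qB)\big)=0\qquad\text{for }1\leq k\leq p+1\text{ and }q\geq1,
\end{equation}
see \cite[\S1]{EL}. Here and below, twists are applied after taking tensor or exterior powers.

\subsection{Curves}
For a vector bundle $\cF$ on $Y$, let $\mu^-(\cF)$ be the least slope of a non-zero quotient bundle. It is additive in tensor products. Lower bounds for $\mu^-$ pass to extensions and to the targets of generically surjective maps. The bundle $\cF$ is nef if and only if $\mu^-(\cF)\geq0$, and $H^1(\cF)=0$ if $\mu^-(\cF)>2g-2$; see \cite[\S\S1,2]{Bu}.

If $C$ is a line bundle with $\deg C\geq2g+1$, then $\cM_C$ is semistable \cite[Thm.~1.2]{Bu}. Its slope is $-\deg C/(\deg C-g)$. Therefore
\begin{equation}\label{eq:slope}
\mu(\cM_C)=-1\ \text{ if } g=0,\qquad -2\leq\mu(\cM_C)<-1\ \text{ if }g\geq1 .
\end{equation}
The next lemma is Green's argument for his theorem on curves.

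\begin{lem}\label{lem:green}
Let $k\geq1$, and let $C,C'$ be line bundles of degree at least $2g+k$. Then $H^1(\ext^j\cM_C(C'))=0$ for $0\leq j\leq k$.
\end{lem}

\begin{proof}
Let $r=\deg C-g$ be the rank of $\cM_C$ and put $\Theta=C+K_Y-C'$. The group is dual to $H^0(\ext^{r-j}\cM_C(\Theta))$, which vanishes if $h^0(\Theta)\leq r-j$ by \cite[Thm.~3.a.1]{Gr}. If $\Theta$ is special, then $h^0(\Theta)\leq g\leq r-k$. Otherwise Riemann--Roch gives $h^0(\Theta)\leq r-k-1$.
\end{proof}

For $g\geq1$, a twist of degree one does not make $\cM_C$ nef. Two different twists, taken together, do suffice.

\begin{prop}\label{prop:pair}
Let $\alpha,\beta$ be line bundles of positive degree, and let $C$ be a line bundle such that $C+\alpha$ and $C+\beta$ have degree at least $2g+1$. Then
\[
\cP=\ker\big(H^0(C+\alpha)\otimes\beta\ \oplus\ H^0(C+\beta)\otimes\alpha\longrightarrow C+\alpha+\beta\big)
\]
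is nef, unless $\alpha$ and $\beta$ are isomorphic and of degree one.
\end{prop}

\begin{proof}
$\cP$ is an extension of $H^0(C+\alpha)\otimes\beta$ by $\cM_{C+\beta}(\alpha)$. So it is nef if $\deg\alpha\geq2$, and by symmetry if $\deg\beta\geq2$. Let $\alpha\not\cong\beta$ have degree one. For every line bundle $J$ of degree $d\geq1$ we have
\begin{equation}\label{eq:clifford}
h^0(J-\alpha)+h^0(J-\beta)\leq d+\max(0,d-2g).
\end{equation}
For $d>2g$ this is Riemann--Roch. For $d\leq 2g$, a non-special bundle of degree $d-1$ has $h^0=d-g\leq d/2$. A special one has $h^0\leq(d+1)/2$ by Clifford's theorem, with equality only for $\CO$, $K_Y$ and the multiples of a hyperelliptic pencil. There is at most one such bundle in each degree, and \eqref{eq:clifford} follows.

Put $e=\deg(C+\alpha)$ and suppose that $\cP$ has a quotient bundle $\cG$ of negative degree. Pushing out, we obtain an extension $\cU$ of $C+\alpha+\beta$ by $\cG$ with $\deg\cU\leq e$. It is a quotient of a sum of copies of $\alpha$ and $\beta$. Successively saturating images of these summands, we filter $\cU$ by line bundles of positive degree. All sections of $C+\beta$ lift to $\cU(-\alpha)$, and all sections of $C+\alpha$ lift to $\cU(-\beta)$. Summing \eqref{eq:clifford} over the filtration yields
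\[
2(e+1-g)\leq h^0(\cU(-\alpha))+h^0(\cU(-\beta))\leq\deg\cU+\max(0,\deg\cU-2g)\leq2e-2g,
\]
a contradiction.
\end{proof}

\subsection{Fibrations}
We first recall a standard semipositivity statement, with the proof by Viehweg's fiber product trick \cite{Vi}.

\begin{lem}\label{lem:semipos}
Let $\varphi:W\to Y$ be a surjective morphism with connected fibers from a smooth projective variety. Let $\Theta$ be a nef line bundle which is big on the general fiber. Then $K_W+\Theta$ has no higher direct images, and $\mu^-(\varphi_*(K_W+\Theta))\geq2g-2$.
\end{lem}

\begin{proof}
The first claim is the relative Kawamata--Viehweg theorem. Let $W_s$ be a resolution of the $s$-fold fiber product of $W$ over $Y$, and let $\Theta_s$ be the sum of the pull-backs of $\Theta$. By Kawamata--Viehweg, the direct image of $K_{W_s}+\Theta_s$ has no $H^1$ after any twist of degree one. So its twist by $2y_0$ is globally generated. By the trace, this twist maps generically onto $(\varphi_*(K_W+\Theta))^{\otimes s}((1-s)K_Y+2y_0)$. Now let $s\to\infty$.
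\end{proof}

In the following proposition $X$ and $L$ are arbitrary. Part (1) is essentially the vanishing theorem of \cite{EL}. We give a proof by a truncated Koszul complex, modeled on the Skoda complexes of \cite[\S9.6]{La}, which also yields (2).

\begin{prop}\label{prop:key}
Let $\pi:X\to S$ be a surjective morphism with connected fibers of dimension $\nu\geq1$, where $X$ is smooth projective and $S$ is a point or $S=Y$. Let $\cV$ be a direct sum of nef line bundles on $S$, and let $\pi^*\cV\to L$ be a map to a line bundle which is surjective on the general fiber and embeds it. Let $B=K_X+mL+D$ with $m\geq\nu+1$ and $D$ nef. Assume that $\pi^*\pi_*B\to B$ is surjective, with kernel $\cR$.

Let $\hX\to X$ be a birational morphism from a smooth projective variety, let $\hD$ be nef on $\hX$, and put
\[
\cF=\cR^{\otimes i}(K_{\hX}+fL+\hD),\qquad i\geq0,\quad f\geq\dim X+i .
\]
\begin{enumerate}
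\item If $S$ is a point, then $H^q(\hX,\cF)=0$ for $q>0$.
\item If $S=Y$, then $\mu^-(\pi_*\cF)\geq(i+1)(2g-2)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a complex.} Let $S^\circ\subset S$ be a dense open set over which $X$ and $\hX$ are smooth and $X$ embeds into $\PP(\cV)$. Consider
\[
W^\natural=\hX\times_SX\times_S\dots\times_SX,
\]
with factors numbered $0,\dots,i$. It is integral and Gorenstein. Over $S^\circ$, blow up the graph $\Gamma$ of $\hX\to X$ in $\hX\times_SX$. The result is smooth over $\hX$. Let $W^\circ$ be the fiber product of $i$ copies of it over $\hX$.

Choose a smooth projective $W\to W^\natural$ which equals $W^\circ$ over $S^\circ$ and on which all projections induce morphisms $p_j:W\to\PP(\cV)$. The bundles $H_j=p_j^*\CO(1)$ are nef. Each $H_j$ maps to the pull-back of $L$ from the $j$-th factor, isomorphically over $S^\circ$. Put $\cW=\ker(\cV\to H_0)$. After blowing up further over $S\setminus S^\circ$, the image of $\cW\to H_j$ is $H_j(-\Gamma_j)$ for an effective divisor $\Gamma_j$, $j\geq1$. Over $S^\circ$ this is the $j$-th exceptional divisor. Put $\cW_j=\ker(\cW\to H_j)$. Then $\cU_j=\cV/\cW_j$ is a nef bundle of rank two with determinant $H_0+H_j-\Gamma_j$.

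Let $\cC_j$ be the following complex in degrees $1-\nu,\dots,0$, with Koszul differentials:
\[
\ext^{\nu-1}\cW_j\big((1-\nu)H_j-\Gamma_j\big)\to\ext^{\nu-1}\cW\big((1-\nu)H_j\big)\to\dots\to\cW(-H_j).
\]
For $\nu=1$ this means $\cC_j=\CO(-\Gamma_j)$. There is a natural map $\cC_j\to\CO_W$. With $D^{(j)}$ denoting the pull-back of $D$ from the $j$-th factor, put
\[
\cD=(\cC_1\otimes\dots\otimes\cC_i)\Big(K_W+fH_0+\hD+\sum_{j\geq1}(mH_j+D^{(j)})\Big).
\]

\emph{Step 2: comparison with $\cF$.} Keep the first term of $\cC_j$, and twist each other term $\ext^t\cW(-tH_j)$ by $(t-\nu)\Gamma_j$. The resulting subcomplex is a truncated Koszul complex of the surjection $\cW\to H_j(-\Gamma_j)$, and it resolves $\CO(-\nu\Gamma_j)$.

Over $S^\circ$, the relative canonical divisor of the blow-up of $\Gamma$ is $(\nu-1)\Gamma_j$, and $\CO(l\Gamma_j)$ has derived direct image $\CO$ for $0\leq l\leq\nu-1$. So after twisting by $(\nu-1)\Gamma_j$, the complex and its subcomplex have the same derived direct image on $\hX\times_SX$, namely $\mathcal I_\Gamma$. Since $B$ has no higher cohomology on the fibers over $S^\circ$, the derived direct image of $\mathcal I_\Gamma\otimes\mathrm{pr}_X^*B$ on $\hX$ is $\cR$. By the K\"unneth formula, the derived direct image of $\cD$ on $\hX$ agrees with $\cF(-iK_S)$ over $S^\circ$.

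If $S=Y$, let $\cH$ be the $0$-th hyperdirect image of $\cD$ on $Y$. The maps $\cC_j\to\CO$ and $H_j\to L$, together with the trace of $W\to W^\natural$, give a map
\[
\cH(iK_Y)\longrightarrow(\pi_*B)^{\otimes i}\otimes\pi_*(K_{\hX}+fL+\hD)
\]
on all of $Y$. Over $S^\circ$ it is an isomorphism onto the subsheaf $\pi_*\cF$. This subsheaf is saturated, so we get a generically surjective map $\cH(iK_Y)\to\pi_*\cF$.

\emph{Step 3: vanishing.} Let $\Phi=\CO$ if $S$ is a point, and let $\Phi$ be any vector bundle with $\mu^-(\Phi)>0$ if $S=Y$. We claim that
\begin{equation}\label{eq:hyper}
\mathbb H^q(W,\cD\otimes\Phi)=0\qquad\text{for }q>0 .
\end{equation}
We insert into $\cC_j$ the resolutions
\begin{gather*}
\dots\to\ext^{t+2}\cV(-2H_0)\to\ext^{t+1}\cV(-H_0)\to\ext^t\cW\to0,\\
0\to\ext^{\nu-1}\cW_j\to\ext^{\nu-1}\cV\to\ext^{\nu-2}\cV\otimes\cU_j\to\dots\to\Sym^{\nu-1}\cU_j\to0 .
\end{gather*}
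Up to nef line bundles from $S$, this exhibits $\cC_j$ as a successive extension of
\begin{itemize}
\item $\CO(-(s+1)H_0-tH_j)$ in degree $1-s-t$, where $s\geq0$ and $1\leq t<\nu$,
\item $(\Sym^t\cU_j\otimes\det\cU_j)(-H_0-\nu H_j)$ in degree $t+1-\nu$, where $0\leq t<\nu$.
\end{itemize}
Hence $\cD$ is a successive extension of sheaves
\[
\cG=\bigotimes_{j\in J}(\Sym^{t_j}\cU_j\otimes\det\cU_j)\otimes\CO\Big(K_W+(f-i-s)H_0+\sum_{j\geq1}m_jH_j+D'\Big),
\]
placed in a degree at most $-s$. Here $J\subset\{1,\dots,i\}$, $s\geq0$, $m_j\geq1$, and $D'$ is nef.

As in the proof of Griffiths' vanishing theorem, let $W'$ be the fiber product of the $\PP(\cU_j)$, $j\in J$, over $W$, with tautological bundles $\xi_j$. Then $\cG$ is the derived direct image of $K_{W'}+\Theta$, where
\[
\Theta=\sum_{j\in J}(t_j+2)\xi_j+(f-i-s)H_0+\sum_{j\geq1}m_jH_j+D'.
\]
If $s<f-i$, then $\Theta$ is nef, and big on the general fiber over $S$. So $\cG\otimes\Phi$ has no higher cohomology, by Kawamata--Viehweg or by Lemma~\ref{lem:semipos}. If $s\geq f-i\geq\dim X$, then $\Theta$ is still nef and big relative to $W'\to p_0(W)$. As $\dim p_0(W)=\dim X$, relative Kawamata--Viehweg vanishing gives $H^q(\cG\otimes\Phi)=0$ for $q>\dim X$, hence for $q>s$. This proves \eqref{eq:hyper}, and with it (1).

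For $S=Y$, the group $H^1(Y,\cH\otimes\Phi)$ injects into $\mathbb H^1(W,\cD\otimes\Phi)=0$. Therefore $H^1((\pi_*\cF)(-iK_Y)\otimes\Phi)=0$. If $(\pi_*\cF)(-iK_Y)$ had a semistable quotient $\cG'$ of slope less than $2g-2$, the choice $\Phi=\cG'^\vee(K_Y)$ would contradict $H^1(K_Y)\neq0$. This proves (2).
\end{proof}

\section{Adjoint divisors}

We return to the setting of Section~2.

\begin{notation}\label{not:B}
Fix integers $k\geq1$ and $m\geq n+1+k$, and a nef invariant divisor $D$. Put $A=mL+D$, $B=K_X+A$ and $Q=\Box_A^\circ\cap M$. For $u\in Q$ put
\[
B_u=K_Y+\lceil\Psi_A(u)\rceil,\qquad V_u=H^0(Y,B_u),\qquad \cM_u=\cM_{B_u}.
\]
Then $\pi_*B=\bigoplus_{u\in Q}B_u$ and $\deg B_u\geq2g-2+m\geq2g+k$.
\end{notation}

For $t\geq n+1$, the bundle $K_X+tL+D$ is $\pi$-generated by relative vanishing and Castelnuovo--Mumford regularity. By \eqref{eq:sections} its direct image is a sum of line bundles of degree at least $2g$. So it is globally generated. In particular $B=(B-L)+L$ is ample and globally generated. With $\cR=\ker(\pi^*\pi_*B\to B)$ we have the exact sequence
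\begin{equation}\label{eq:butler}
0\to\bigoplus_{u\in Q}\pi^*\cM_u\to\cM_B\to\cR\to0 .
\end{equation}

\subsection{Direct images}
All sheaves below are torsion free over $Y$, so their direct images are vector bundles.

\begin{defn}
A sheaf $\cF$ on a variety over $Y$ is \emph{$e$-positive} if it has no higher direct images on $Y$ and $\mu^-(\pi_*\cF)\geq2g-2+e$.
\end{defn}

This property passes to extensions and direct summands. For $e>0$ it implies $H^1(\cF)=0$.

\begin{lem}\label{lem:R}
Let $\hX\to X$ be birational with $\hX$ smooth and projective. Let $e\geq0$, and assume that $\hD-e\,\pi^*y_0$ is nef. For $f\geq n+1+i$, the bundle $\cR^{\otimes i}(K_{\hX}+fL+\hD)$ is $(f+e)$-positive.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:key}(2) to $L-\pi^*y_0$ and $\cV=\bigoplus_{a\in\Omega}\CO(\Psi(a)-y_0)$. This bounds $\mu^-$ from below by $(i+1)(2g-2)+im+f+e\geq2g-2+f+e$.

Next choose an ample $H$ on $Y$ such that $L+\pi^*H$ is very ample. Locally on $Y$, the bundle $\cR$ is a direct summand of $\cM_{B+m\pi^*H}$. Since $m\geq\dim X+1$, Proposition~\ref{prop:key}(1) applies to $L+\pi^*H$ and $\hD+l\pi^*H$ for all $l\geq0$. For $l\gg0$, the Leray spectral sequence shows that the higher direct images vanish.
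\end{proof}

Let $G$ be a maximal product face, and write $B|_{Z_G}=B_G\boxtimes B_F$ on $Z_G=Y\times F$. The toric models show that $\pi_*B\to\pi_*(B|_{Z_G})=B_G\otimes H^0(B_F)$ is the projection onto the summands with $u\in Q_G$. Here $Q_G$ is the set of lattice points in the face of $\Box_B$ corresponding to $G$. As $B$ is ample, the sets $Q_G$ are pairwise disjoint. We obtain
\begin{equation}\label{eq:RZ}
\cR|_{Z_G}=(B_G\boxtimes\cM_{B_F})\oplus\bigoplus_{u\notin Q_G}\pi^*B_u
\end{equation}
and an exact sequence
\begin{equation}\label{eq:MZ}
0\to\cT_G\to\cM_B|_{Z_G}\to\cQ_G\to0,
\end{equation}
where
\[
\cT_G=\big(H^0(B_G)\otimes\cM_{B_F}\big)\oplus\bigoplus_{u\notin Q_G}V_u\otimes\CO,\qquad \cQ_G=\cM_{B_G}\boxtimes B_F .
\]

\begin{notation}
Until the end of Section~\ref{sec:generators} we assume that $\Box$ itself is not a product face. The letter $G$ always denotes a maximal product face. Let $\hX\to X$ be the blow-up of the disjoint union of all $Z_G$, with exceptional divisors $E_G$.
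\end{notation}

\begin{lem}\label{lem:boundary}
Let $s,t\geq0$ and $f\geq n+1+s+t$, and let $D'$ be nef on $Z_G$. Then the bundle $\cM_{B_F}^{\otimes s}(K_{\hX}+fL+D'-tE_G)$ on $E_G$ has no higher direct images on $Y$. Its direct image is a sum of line bundles of degree at least $2g-2+f$.
\end{lem}

\begin{proof}
Let $c$ be the codimension of $G$. Near $E_G$ we have $K_{\hX}=K_X+(c-1)E_G$. The derived direct image of $\CO_{E_G}((c-1-t)E_G)$ on $Z_G$ is zero for $t<c-1$. Otherwise it is $\Sym^{t+1-c}\bigoplus_i\CO(-D_i)$. By adjunction, our bundle therefore pushes forward to a sum of bundles
\[
\cM_{B_F}^{\otimes s}\Big(K_{Z_G}+(f-t-1)L+\sum_{i=1}^c l_i(L-D_i)+D'\Big),\qquad l_i\geq1,\quad\sum l_i=t+1 .
\]
Each of them is the exterior product of a line bundle on $Y$ and a bundle on $F$. By Lemma~\ref{lem:faces}(2), the former has degree at least $2g-2+f$. If $\dim F>0$, the latter has no higher cohomology by Proposition~\ref{prop:key}(1), because
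\[
B_F=K_F+(m-c)L+\sum(L-D_i)+D,
\]
with $m-c>\dim F$, and $f-t-1\geq\dim F+s$.
\end{proof}

\subsection{An elementary transformation}

\begin{defn}
Let $\cM'$ be the vector bundle on $\hX$ given by
\[
\cM'=\ker\Big(\cM_B\to\bigoplus_G\cQ_G|_{E_G}\Big).
\]
\end{defn}

\begin{lem}\label{lem:reduce}
If $H^1(\hX,\ext^k\cM'(K_{\hX}+A))=0$, then $H^1(X,\ext^k\cM_B(B))=0$.
\end{lem}

\begin{proof}
The second group equals $H^1(\hX,\ext^k\cM_B(K_{\hX}+A))$. The subsheaves
\[
\ext^k\cM'+\ext^k\cM_B\Big(-t\sum_G E_G\Big),\qquad t=0,\dots,k,
\]
descend from $\ext^k\cM_B$ to $\ext^k\cM'$. Locally along $E_G$, the bundle $\cM'$ arises by multiplying a summand lifting $\cQ_G$ by an equation of $E_G$. So the $t$-th quotient is filtered by the bundles
\[
\big(\ext^j\cQ_G\otimes\ext^{k-j}\cT_G\big)(-tE_G)\quad\text{on }E_G,\qquad t<j\leq k .
\]
Now $\ext^j\cQ_G=\ext^j\cM_{B_G}\boxtimes jB_F$, and $\ext^{k-j}\cT_G$ is a direct summand of a sum of bundles $\cM_{B_F}^{\otimes s}$ with $s\leq k-j$. Since $s+t<k$, Lemma~\ref{lem:boundary} applies with $f=m$. After the twist by $K_{\hX}+A$, the first cohomology of each piece is thus a summand of a sum of groups $H^1(Y,\ext^j\cM_{B_G}(C'))$ with $\deg C'\geq2g+k$. These vanish by Lemma~\ref{lem:green}.
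\end{proof}

\begin{lem}\label{lem:crude}
For $f\geq n+1+i$, the bundle $\cM'^{\otimes i}(K_{\hX}+fL+D)$ is $(f-2i)$-positive.
\end{lem}

\begin{proof}
Let $\cK_G$ be the kernel of $H^0(B_F)\otimes\CO_{\hX}\to B_F|_{E_G}$. The subbundle $\bigoplus_{u\in Q_G}\cM_u=\cM_{B_G}\otimes H^0(B_F)$ in \eqref{eq:butler} surjects onto $\cQ_G$, while the other $\cM_u$ map to zero. So $\cM'$ is an extension of $\cR$ by
\[
\bigoplus_{u\notin\bigcup Q_G}\cM_u\ \oplus\ \bigoplus_G\cM_{B_G}\otimes\cK_G .
\]
By \eqref{eq:slope}, it suffices to show that
\[
\big(\cR^{\otimes j}\otimes\cK_{G_1}\otimes\dots\otimes\cK_{G_s}\big)\big(K_{\hX}+fL+D-E_{G'_1}-\dots-E_{G'_t}\big)
\]
is $f$-positive whenever $j+s+t\leq i$, with repetitions among the faces allowed. We use induction on $s$. For $s=0$, apply Lemma~\ref{lem:R} with $f-t$ in place of $f$, with $\hD=D+\sum_l(L-E_{G'_l})$, and with $e=t$. This is permitted by Lemma~\ref{lem:faces}(3).

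For $s>0$ put $G=G_s$. There are exact sequences
\begin{gather*}
0\to H^0(B_F)\otimes\CO(-E_G)\to\cK_G\to\cM_{B_F}|_{E_G}\to0,\\
0\to B_F(-E_G)|_{E_G}\to\cK_G|_{E_G}\to\cM_{B_F}|_{E_G}\to0 .
\end{gather*}
Tensor the first one with all remaining factors. The left term is $f$-positive by induction. For the right term use the second sequence, \eqref{eq:RZ}, and the triviality of $\cK_{G'}$ and $\CO(E_{G'})$ on $E_G$ for $G'\neq G$. They filter it by bundles
\[
\cM_{B_F}^{\otimes s'}(K_{\hX}+fL+D'-t'E_G),\qquad s'+t'\leq j+s+t,
\]
with $D'$ nef on $Z_G$. These are $f$-positive by Lemma~\ref{lem:boundary}.
\end{proof}

\subsection{Generation by a nef bundle}\label{sec:generators}
The estimate of Lemma~\ref{lem:crude} still loses two for each factor. We improve it by showing that a nef bundle on $Y$ generates $\cM'(L)$ on the general fiber.

For a vertex $b$ of $\Box$ with edge vectors $e_1,\dots,e_n$, let $u_b=b_A+e_1+\dots+e_n\in Q$ be the corresponding vertex of $\Box_B$.

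\begin{lem}\label{lem:exchange}
Let $b$ be a vertex of $\Box$ and $u\in Q\setminus\{u_b\}$. There is an $a\in\Omega\setminus\{b\}$ such that $r=u-a$ satisfies
\begin{enumerate}
\item $r\in\Box_{A-L}$ and $r+b\in Q$,
\item if $\delta(a)=1$, then $\Psi_A(u)=\Psi_{A-L}(r)+\Psi(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the real representations
\[
u=w+\sum_{a\in\Omega}\lambda_aa,\qquad w\in\Box_D,\quad\lambda_a\geq0,\quad\sum\lambda_a=m .
\]
Call one \emph{tight} at a vertex $v$ if $\Psi_D(w)=\Lambda_{D,v}(w)$, and $\Psi(a)=\Lambda_{L,v}(a)$ whenever $\lambda_a>0$. If it is tight and $\lambda_a\geq1$, then
\[
\Lambda_{A,v}(u)\geq\Psi_A(u)\geq\Psi_{A-L}(u-a)+\Psi(a)\geq\Psi_D(w)+\sum\lambda_{a'}\Psi(a')=\Lambda_{A,v}(u),
\]
so the equality in (2) holds.

Suppose first that $u\in b_D+m\Delta_b$. Then $u=b_A+\sum x_ie_i$ with integers $x_i\geq1$ of sum at most $m$, and some $x_i\geq2$. This representation is tight at $b$, and $u-e_i\in Q$. So $a=b+e_i$ works.

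Otherwise, call a representation \emph{optimal} if it maximizes $\deg\Psi_D(w)+\sum\lambda_a\delta(a)$. Let $v$ be a vertex with $\lambda_v>0$ and edge vectors $e_i$. For small $\varepsilon>0$ we have two moves.
\begin{itemize}
\item If $a=v+\sum x_ie_i\neq v$ has $\lambda_a>0$, shift the mass $\varepsilon$ from $a$ to $v$, and the mass $\varepsilon x_i$ from $v$ to each $v+e_i$.
\item If $w=v_D+\sum x_ie_i$, replace $w$ by $w-\varepsilon(w-v_D)$, and shift the mass $\varepsilon x_i$ from $v$ to each $v+e_i$.
\end{itemize}
By \eqref{eq:corner} and concavity, they increase the objective by at least the non-negative amounts $\varepsilon\deg(\Lambda_{L,v}-\Psi)(a)$ and $\varepsilon\deg(\Lambda_{D,v}-\Psi_D)(w)$, respectively. So an optimal representation is tight at every vertex in its support, and the moves preserve optimality.

Take an optimal representation with minimal $\lambda_b$. If $\lambda_b>0$, then no move at $b$ can decrease $\lambda_b$. This forces $w=b_D$ and the support to lie in $\Delta_b$, which we have excluded. So $\lambda_b=0$. Keeping $w$ fixed, we may pass to a basic optimal solution of the linear program in the remaining $\lambda_a$. It has at most $n+1$ non-zero entries. As $m>n+1$, we have $\lambda_a>1$ for some $a\neq b$.

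The point $r=u-a$ has a representation with the same $w$ and the same support. A linear form attaining its minimum over $\Box_{A-L}$ at $r$ therefore attains its minimum over $\Box_A$ at $u$, and must be zero. Thus $r$ is an interior point, and (1) follows.

Finally let $\delta(a)=1$. If $a$ is a vertex, the representation is tight at $a$. If not, $a$ is interior to an edge of $\Box$, on which $\delta$ must be constant. Shifting a little mass from $a$ to the ends of this edge preserves optimality and enlarges the support. So the original representation is tight at these ends. In both cases (2) follows.
\end{proof}

\begin{prop}\label{prop:generate}
If $g\geq1$, there are a nef bundle $\cN$ on $Y$ and a map $\pi^*\cN\to\cM'(L)$ which is surjective on the general fiber of $\hX\to Y$.
\end{prop}

\begin{proof}
Let $\cN$ be the part of slope $\geq0$ in the Harder--Narasimhan filtration of
\[
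\pi_*(\cM_B(L))=\ker\Big(\bigoplus_{u\in Q}V_u\otimes\pi_*L\to\pi_*(B+L)\Big).
\]
It is $T$-invariant and contains every nef subsheaf. By \eqref{eq:slope}, the bundle $\pi_*(\cQ_G(L))$ is semistable of negative slope. So $\cN$ maps to zero in it, and we get a map $\pi^*\cN\to\cM'(L)$. The support of the cokernel is closed and invariant. By Borel's fixed point theorem, it suffices to check surjectivity at the fixed points of the fiber over a general $y\in Y$.

Such a point $\hat x$ lies over a point $x\in C_b$, for some vertex $b$. Sections of $L$ of weight $\neq b$ and sections of $B$ of weight $\neq u_b$ vanish at $x$. In particular,
\[
\cM_B|_x=\cM_{u_b}|_y\oplus\bigoplus_{u\neq u_b}V_u .
\]

\emph{The summands $V_u$.} For $u\neq u_b$ choose $a$ and $r$ as in Lemma~\ref{lem:exchange}. Put $\alpha=\Psi(a)$, $\beta=\Psi(b)$ and $C=K_Y+\lceil\Psi_{A-L}(r)\rceil$. Then $C+\alpha\leq B_u$ and $C+\beta\leq B_{r+b}$, and both have degree at least $2g-2+m$. So the bundle $\cP$ of Proposition~\ref{prop:pair} is a subsheaf of $\pi_*(\cM_B(L))$ via
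\[
\cP\subset V_u\otimes\beta\chi^b\ \oplus\ V_{r+b}\otimes\alpha\chi^a .
\]
If $\alpha\cong\beta$ have degree one, then $C+\alpha=B_u$ by Lemma~\ref{lem:exchange}(2). In this case $\cP$ contains an antidiagonal copy $\cP'$ of the nef bundle $V_u\otimes\beta$.

Otherwise $\cP$ is nef, and we put $\cP'=\cP+\cM_u\otimes\beta\chi^b$. The sheaf $\cP'/\cP$ is a quotient of $(\cM_u/\cM_{C+\alpha})(\beta)$. Adding the points of $B_u-C-\alpha$ one at a time, we see that $\cM_u/\cM_{C+\alpha}$ is filtered by line bundles $\CO(-P)$. So $\cP'$ is nef as well.

In both cases $\cP'\subset\cN$, and $\cP'$ projects generically onto $V_u\otimes\beta\chi^b$. In the second case this holds because $H^0(C+\alpha)$ is not contained in the hyperplane $\cM_u|_y$ of $V_u$. As $\chi^a$ vanishes at $x$, the image of $\cN$ in $\cM_B(L)|_x$ contains $V_u$.

\emph{The remaining summand.} If $\delta(b)\geq2$, then $x$ lies on no $Z_G$, and $\cM_{u_b}\otimes\Psi(b)\chi^b$ is nef. So we are done in this case.

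Let $\delta(b)=1$, so that $b\in G$ for some $G$. The fiber $\cM'|_{\hat x}$ is an extension of $\cT_G|_x=\bigoplus_{u\neq u_b}V_u$ by $\cQ_G(-E_G)|_{\hat x}$. It remains to generate this subspace. For some edge $e_i$ at $b$ which leaves $G$, the function $\chi^{e_i}$ is a local equation of $E_G$ at $\hat x$. Since $\cM_{u_b}|_y\to\cQ_G|_x$ is an isomorphism, it suffices to prove that
\[
\cM_{u_b}\otimes\Psi(b+e_i)\chi^{b+e_i}\subset\cN .
\]
Take $\alpha=\Psi(b)$, $\beta=\Psi(b+e_i)$ and $C=B_{u_b}-\alpha$. By \eqref{eq:corner} we have $u_b+e_i\in Q$ and $C+\beta=B_{u_b+e_i}$. The maximality of $G$ gives $\alpha\not\cong\beta$. So the bundle
\[
\cP\subset V_{u_b}\otimes\beta\chi^{b+e_i}\ \oplus\ V_{u_b+e_i}\otimes\alpha\chi^b
\]
of Proposition~\ref{prop:pair} is nef. It contains $\cM_{u_b}\otimes\beta\chi^{b+e_i}$, as required.
\end{proof}

\subsection{Syzygies}

\begin{thm}\label{thm:main}
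Let $X$ be a smooth projective contraction-free $T$-variety of complexity one. Let $L$ be ample, $D$ nef, and $p\geq0$. Then $K_X+mL+D$ is very ample and has property $N_p$ for all $m\geq\dim X+1+p$.
\end{thm}

\begin{proof}
We may take $L$ and $D$ invariant. Let $1\leq k\leq p+1$. Then $m\geq n+1+k$, so we are in the situation of Notation~\ref{not:B}, and we have to verify \eqref{eq:criterion}.

Put $e=(q-1)(2g-2+m)$. As $B$ is a quotient of $\bigoplus\pi^*B_u$, the divisor $D+(q-1)B-e\,\pi^*y_0$ is nef. By \eqref{eq:butler}, \eqref{eq:slope} and Lemma~\ref{lem:R}, applied on $X$ itself, the bundle $\cM_B^{\otimes k}(qB)$ is $(m+e-2k)$-positive. For $g=0$ it is even $(m+e-k)$-positive. Since $m-k\geq2$, this settles the cases $q\geq2$ and $g=0$. So let $q=1$ and $g\geq1$.

If $\Box$ is a product face, then $X=Y\times F$. By \eqref{eq:MZ}, the bundle $\ext^k\cM_B(B)$ is filtered by direct summands of sums of the bundles
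\[
\ext^j\cM_{B_G}(B_G)\boxtimes\cM_{B_F}^{\otimes(k-j)}\big((j+1)B_F\big).
\]
Neither factor has higher cohomology, by Lemma~\ref{lem:green} and Proposition~\ref{prop:key}(1).

In the remaining case consider on $\hX$ the bundles
\[
\cF_i=\cM'^{\otimes i}\big(K_{\hX}+(m-k+i)L+D\big),\qquad0\leq i\leq k .
\]
By Lemma~\ref{lem:crude}, $\cF_i$ is $(m-k-i)$-positive. In particular, no $\cF_i$ has higher direct images, and $\cF_i$ is $1$-positive for $i\leq n$. We show by induction that it is $1$-positive for $i>n$, too.

Take the $i$-th tensor power of the two-term complex $\cN(-L)\to\cM'$ from Proposition~\ref{prop:generate}, placed in degrees $0$ and $1$. Twist it by $K_{\hX}+(m-k+i)L+D$. The term in degree $j$ is a sum of copies of $\cN^{\otimes(i-j)}\otimes\cF_j$. On a general fiber, these terms have no higher cohomology and the complex is exact in positive degrees. So its global sections on the fiber compute the cohomology of a single sheaf on an $n$-dimensional variety. This cohomology vanishes in degree $i>n$. Hence the last differential induces a generically surjective map
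\[
(\cN\otimes\pi_*\cF_{i-1})^{\oplus i}\longrightarrow\pi_*\cF_i .
\]
As $\cN$ is nef, we get $\mu^-(\pi_*\cF_i)\geq\mu^-(\pi_*\cF_{i-1})$.

Thus $\cF_k=\cM'^{\otimes k}(K_{\hX}+A)$ is $1$-positive, and $H^1(\cF_k)=0$. Since $\ext^k\cM'$ is a direct summand of $\cM'^{\otimes k}$, Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\begin{cor}
Mukai's conjecture holds for all $p\geq 0$ on every smooth projective $T$-variety of complexity one which is not rational.
\end{cor}

Together with \cite[Cor.~3.28, 3.29]{PS}, and in the notation used there, the theorem becomes a criterion in terms of support functions.

\begin{cor}
Let $X$ be as in Theorem~\ref{thm:main}, and let $h,h'$ be Cartier support functions. Assume that all $h_P$ are strictly concave and all $h'_P$ are concave. Assume also that $\deg h|_\sigma(0)<0$ and $\deg h'|_\sigma(0)\leq0$ for all maximal tailcones $\sigma$. Then $K_X+D_{mh+h'}$ has property $N_p$ for $m\geq\dim X+1+p$.
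\end{cor}

\section{Comparing results in the case of ruled varieties}

Let $X=\PP(\mathcal E)$ for a vector bundle $\mathcal E$ of rank $d$ on $Y$. If $\mathcal E$ is a direct sum of line bundles, then $X$ is a contraction-free $T$-variety of complexity one without degenerate fibers.

\subsection{Surfaces}
Consider a ruled surface with invariant $e\geq0$. E.~Park \cite{Pa2} proves $N_p$ for the sum of $K_X$ and $m$ ample divisors, which need not be equal, in the range
\[
m\geq p+4\ \text{ if } e\geq\tfrac{g-3}{2},\qquad m\geq g-2e+1+p\ \text{ otherwise}.
\]
For decomposable $\mathcal E$ and divisors $K_X+mL+D$, Theorem~\ref{thm:main} gives $m\geq p+3$ regardless of $e$ and $g$. The same bound holds on every smooth projective non-rational $\C^*$-surface, and it cannot be improved.

\begin{ex}
Let $g\geq1$, $p\geq1$, $X=Y\times\PP^1$ and $L=\CO(y_0)\boxtimes\CO(1)$. Then
\[
K_X+(p+2)L=\big(K_Y+(p+2)y_0\big)\boxtimes\CO(p).
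\]
In the embedding of $Y$ by the first factor, the divisor $(p+2)y_0$ spans only a $p$-plane. So this factor fails $N_p$ by \cite[Thm.~2]{GL}. Its section ring is a graded algebra retract of that of $K_X+(p+2)L$, which therefore fails $N_p$ as well.
\end{ex}

\subsection{Higher dimensions}
For arbitrary $\mathcal E$, Butler \cite{Bu} obtains $N_p$ for $m\geq2d(p+1)$. E.~Park \cite{Pa1} reaches Mukai's bound $d+2+p$ if $\mu^-(\mathcal E)$ is an integer and $d\geq g$. For sums of line bundles, Theorem~\ref{thm:main} removes the condition on the genus and lowers the bound to $d+1+p$. Some hypothesis on $\mathcal E$ is needed here, as \cite{Pa1} also contains projective bundles on which $K_X+(d+1+p)L$ fails $N_p$.

\begin{ex}
On $X=Y\times\PP^{d-1}$ with $L=\CO(y_0)\boxtimes\CO(1)$, the divisor $K_X+dL$ is trivial on the fibers of $\pi$. So for $p=0$ the bound of Theorem~\ref{thm:main} is optimal in every dimension $d\geq2$.
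\end{ex}

\begin{rmk}
Projective space, with a subtorus of codimension one and $L=\CO(1)$, shows that Theorem~\ref{thm:main} does not hold verbatim if $\pi$ is not a morphism. We do not know whether Mukai's bound $\dim X+2+p$ holds for all smooth rational $T$-varieties of complexity one.
\end{rmk}

\end{document}
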